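\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defrem}[theorem]{Definition and Remark}
\newtheorem{remnotation}[theorem]{Remark and Notation}
\numberwithin{equation}{section}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Dc}{\mathcal{D}_c(1,*)}
\newcommand{\Pc}{\mathcal{P}_c^{+}}
\newcommand{\Rid}{\mathcal{R}_c^{\mathrm{(inf-div)}}}
\newcommand{\cf}{\mathrm{Cf}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\e}{\varepsilon}

\title[Infinitely divisible $R$-diagonals]{A short route to the
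parametrization of infinitely divisible $R$-diagonal distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bercovici, Nica, Noyes and Szpojankowski showed that the
$\boxplus$-infinitely divisible $R$-diagonal distributions arising in
$C^*$-probability spaces, tracial or not, are parametrized by pairs of
compactly supported probability measures on $[0,\infty)$. We give a
short direct proof. One operator on a full Fock space, built from a
nilpotent $2\times2$ matrix, realizes the $R$-diagonal distribution,
and a compression of it realizes the corresponding $\eta$-diagonal one.
Completeness of the parametrization comes from taking a limit of
moments. We also reprove that the class is closed under $\boxtimes$, by
writing down the convolution roots of a product. Neither the Boolean
Bercovici--Pata theorem nor any complex analysis is needed.
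\end{abstract}

\maketitle

\section{Introduction}

Infinite divisibility for the free additive convolution $\boxplus$ is
closely tied to Boolean probability. For compactly supported
probability measures on the line, the $R$-transforms of the
$\boxplus$-infinitely divisible measures are exactly the $\eta$-series
of arbitrary measures. The resulting bijection $\bB$, due to Bercovici
and Pata \cite{BP1999}, is thus characterized by
$R_{\bB(\sigma)}=\eta_\sigma$. Belinschi and Nica \cite{BN2008} proved
the corresponding theorem for tuples of bounded selfadjoint variables.

This paper concerns the set $\Dc$ of $*$-distributions of single
elements in $C^*$-probability spaces, where the state need not be a
trace. Such a distribution is \emph{$R$-diagonal} \cite{NS1997} when
its $R$-transform has the form $f(zz^*)+g(z^*z)$, and
\emph{$\eta$-diagonal} when its $\eta$-series has this form. Write
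$\Rid$ for the set of $\boxplus$-infinitely divisible $R$-diagonal
distributions in $\Dc$, and $\Pc$ for the set of compactly supported
Borel probability measures on $[0,\infty)$. The main result of
Bercovici, Nica, Noyes and Szpojankowski \cite{BNNS2018} consists of two
bijections
\begin{equation}\label{eqn:1a}
\{\mu\in\Dc:\mu\text{ is $\eta$-diagonal}\}
\ \xleftarrow{\ \Phi\ }\ \Pc\times\Pc\ \xrightarrow{\ \Psi\ }\ \Rid ,
\end{equation}
which satisfy
\begin{equation}\label{eqn:1b}
R_{\Psi(\sigma_1,\sigma_2)}=\eta_{\Phi(\sigma_1,\sigma_2)}
=\eta_{\sigma_1}(zz^*)+\eta_{\sigma_2}(z^*z).
\end{equation}
They deduce from it that $\Rid$ is closed under the free multiplicative
convolution $\boxtimes$.

The proof in \cite{BNNS2018} first characterizes $\eta$-diagonality in
terms of $*$-moments. It then constructs $\Phi$ by checking this
characterization on a tensor product model, and obtains $\Psi$ from the
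theorem of \cite{BN2008} after a change of variables. The result on
$\boxtimes$ uses, in addition, the subordination theorem of Biane
\cite{B1998} and the analytic description of $\eta$-series in
\cite{BB2005}. More recently, Kitagawa, Popa and Zhong \cite{KPZ2026}
treated the tracial case, allowing unbounded operators. They obtain the
parametrization and the closure under products by reduction to
one-variable results from \cite{AHS2013,BN2008b}, and they use a Fock
space model in their study of homogeneous polynomials. Their reduction
rests on the fact that a tracial $R$-diagonal distribution is determined
by the law of the modulus, which fails in the setting of
(\ref{eqn:1a}).

We prove (\ref{eqn:1a}) and (\ref{eqn:1b}) in full generality, in
Theorem \ref{thm:41}, without any of these tools. The argument is
organized around one condition: the coefficients of $f$, and those of
$g$, are the moments of a finite measure with compact support in
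$[0,\infty)$. The condition is necessary for infinite divisibility,
because the coefficients are limits of rescaled moments of positive
operators. It is sufficient because of an explicit operator, whose
diagonality comes from the fact that a nonzero word in the matrix
$\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and its
adjoint has no two equal neighbours. The same computation gives the
free and the Boolean halves of (\ref{eqn:1a}).

For products, we observe that the $R$-transform of a product of two
free $R$-diagonal elements is homogeneous of degree one in two of the
four series involved. In terms of Boolean convolution powers, this says
that for every $N\in\bN$,
\begin{equation}\label{eqn:1c}
\Psi(\sigma_1,\sigma_2)\boxtimes\Psi(\sigma_1',\sigma_2')
=\Bigl(\Psi\bigl(\sigma_1^{\uplus1/N},\sigma_2\bigr)\boxtimes
\Psi\bigl(\sigma_1',(\sigma_2')^{\uplus1/N}\bigr)\Bigr)^{\boxplus N}.
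\end{equation}
The infinite divisibility of the left-hand side is then visible.

The theorems we reprove belong to \cite{BNNS2018}, and the individual
techniques are standard. Operators of the form ``creation plus gauge
plus annihilation'' go back to \cite{GSS1992}. Their use for infinite
divisibility, and the recovery of cumulants from convolution roots, are
explained in \cite[Lecture 13]{NS2006}; for the Boolean version see
\cite{BGS2004,A2009}. Our contribution is the choice of data in the
model, the resulting shortcut, and the identity (\ref{eqn:1c}). Apart
from the spectral theorem and Helly's selection theorem, we quote only
the general properties of free cumulants stated in Remarks
\ref{def:22} and \ref{rem:52}.

Section 2 fixes notation and proves two lemmas on $\eta$-series.
The operator model occupies Section 3. In Section 4 we establish the
parametrization, and recover the formulas of \cite{BNNS2018} for the
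$R$-transforms of $ZZ^*$ and $Z^*Z$. Section 5 deals with products.

\section{Diagonal $*$-distributions and Stieltjes series}

\begin{notation}\label{def:21}
(1) A \emph{word} is a tuple $w=(\e_1,\dots,\e_n)\in\{1,*\}^n$ with
$n\ge1$. We put $a^w=a^{\e_1}\cdots a^{\e_n}$, and we let $\bar\e$ be
the letter different from $\e$. The words $(1,*)^m$ and $(*,1)^m$,
$m\ge1$, are called \emph{alternating}. Thus $w$ is alternating exactly
when $\e_j\ne\e_{j+1}$ for $1\le j<n$ and $\e_n\ne\e_1$.

(2) The $*$-distribution of an element $a$ of a $C^*$-probability space
$(\mathcal A,\varphi)$ is the unital linear functional $\mu$ on
$\bC\langle Z,Z^*\rangle$ with $\mu(Z^w)=\varphi(a^w)$. Its moment
series is $M_\mu=\sum_w\mu(Z^w)z^w$. The spectral measures of $aa^*$
and $a^*a$ with respect to $\varphi$ lie in $\Pc$. They are determined
by their moments, hence by $\mu$, and we call them the \emph{laws of
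$ZZ^*$ and $Z^*Z$ under $\mu$}.

(3) For a formal series $F$ in the noncommuting variables $z,z^*$, the
coefficient of $z^w$ is written $\cf_w(F)$. If $\pi$ is a partition of
$\{1,\dots,n\}$, then $\cf_{w;\pi}(F)=\prod_{V\in\pi}\cf_{w|V}(F)$,
where $w|V$ is the subword of $w$ in the positions $V$. The sets of
non-crossing partitions and of interval partitions are $NC(n)$ and
$\Int(n)$.
\end{notation}

\begin{defrem}\label{def:22}
(\emph{Transforms and convolutions}; see \cite{NS2006,SW1997}.)

(1) The $R$-transform and the $\eta$-series of $\mu\in\Dc$ are the
series without constant term such that, for every $n$ and every word
$w$ of length $n$,
\begin{equation}\label{eqn:2a}
\mu(Z^w)=\sum_{\pi\in NC(n)}\cf_{w;\pi}(R_\mu)
=\sum_{\pi\in\Int(n)}\cf_{w;\pi}(\eta_\mu).
\end{equation}
These relations determine $R_\mu$ and $\eta_\mu$ by induction on $n$,
and either series determines $\mu$. The relation for $\eta_\mu$ can
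also be written as $1+M_\mu=\sum_{k\ge0}\eta_\mu^k$.

(2) With a single letter, the same formulas define the series
$M_\sigma,R_\sigma,\eta_\sigma$ of a compactly supported probability
measure $\sigma$ on the line. Each of them determines $\sigma$, and
\begin{equation}\label{eqn:2b}
R_\sigma\bigl(z(1+M_\sigma(z))\bigr)=M_\sigma(z).
\end{equation}

(3) Any $\mu,\mu'\in\Dc$ can be realized by $*$-free elements $a,b$ of
one $C^*$-probability space. The $*$-distributions of $a+b$ and $ab$
are $\mu\boxplus\mu'$ and $\mu\boxtimes\mu'$, and
$R_{\mu\boxplus\mu'}=R_\mu+R_{\mu'}$. Consequently, $\mu$ is
$\boxplus$-infinitely divisible if and only if, for every $N\in\bN$,
the series $R_\mu/N$ is the $R$-transform of an element of $\Dc$.
\end{defrem}

\begin{definition}\label{def:23}
(1) For $f(z)=\sum_{n\ge1}\alpha_nz^n$ and
$g(z)=\sum_{n\ge1}\beta_nz^n$ we set
\[
\Delta_{f,g}=f(zz^*)+g(z^*z).
\]
A distribution whose $R$-transform (respectively, $\eta$-series) equals
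$\Delta_{f,g}$ is called $R$-diagonal (respectively, $\eta$-diagonal),
with \emph{determining series} $f,g$.

(2) We call $f$ a \emph{Stieltjes series} if there is a finite positive
measure $\rho$, possibly zero, with compact support in $[0,\infty)$ and
such that
\[
\alpha_n=\int t^{n-1}\,d\rho(t),\qquad n\in\bN .
\]
The set $\cS$ of Stieltjes series is clearly stable under
multiplication by positive scalars.
\end{definition}

The first lemma below is \cite[Proposition 2.12]{BNNS2018}, proved here
straight from the definition. The second is a moment form of a known
property of $\eta$-series (compare \cite[Proposition 2.2]{BB2005}).

\begin{lemma}\label{lemma:24}
Suppose that $\mu\in\Dc$ and $\eta_\mu=\Delta_{f,g}$. If
$\sigma_1,\sigma_2$ are the laws of $ZZ^*$ and $Z^*Z$ under $\mu$, then
$\eta_{\sigma_1}=f$ and $\eta_{\sigma_2}=g$.
\end{lemma}

\begin{proof}
Expand $1+M_\mu=\sum_{k\ge0}(f(zz^*)+g(z^*z))^k$. In a product of
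monomials $(zz^*)^i$ and $(z^*z)^j$, every factor starts at an odd
position. Such a product can therefore equal $(zz^*)^n$ only if no
factor comes from $g$. Hence $1+M_{\sigma_1}=\sum_{k\ge0}f^k$, that is,
$\eta_{\sigma_1}=f$. The argument for $\sigma_2$ is symmetric.
\end{proof}

\begin{lemma}\label{lemma:25}
If $\sigma\in\Pc$, then $\eta_\sigma\in\cS$.
\end{lemma}

\begin{proof}
On $L^2(\sigma)$, let $S$ be multiplication by $\sqrt t$, let $P$ be
the projection onto the constants, and let $Q=I-P$. Insert $P+Q$
between consecutive factors of
$\int t^n\,d\sigma=\langle S^2\cdots S^2\,1,1\rangle$ and expand. The
places where $P$ is chosen cut $\{1,\dots,n\}$ into an interval
partition $\pi$. Since $P=\langle\,\cdot\,,1\rangle1$, the
corresponding term is $\prod_{V\in\pi}b_{|V|}$, where
\[
b_k=\langle S^2(QS^2)^{k-1}1,1\rangle
=\langle(SQS)^{k-1}S1,S1\rangle .
\]
So $\eta_\sigma=\sum_{k\ge1} b_kz^k$, and we may take for $\rho$ the
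spectral measure of the bounded positive operator $SQS$ at the vector
$S1$.
\end{proof}

\section{One operator model for both kinds of diagonals}

Our aim in this section is the following existence statement.

\begin{proposition}\label{prop:31}
For all $f,g\in\cS$ there exist $\mu,\nu\in\Dc$ such that
$\eta_\mu=R_\nu=\Delta_{f,g}$.
\end{proposition}

\begin{remnotation}\label{rem:32}
(\emph{The operators.})
Let $\cH$ be a Hilbert space, with inner product linear in the first
variable. We use the vector state defined by $\Omega$ on the bounded
operators on the full Fock space
$\bC\Omega\oplus\bigoplus_{k\ge1}\cH^{\otimes k}$. For $u\in\cH$, the
operator $\ell(u)$ sends $\Omega$ to $u$ and a tensor $\zeta$ to
$u\otimes\zeta$. For $T\in B(\cH)$, the operator $\Lambda(T)$ kills
$\Omega$ and applies $T$ to the leftmost factor of a tensor. Given
$T\in B(\cH)$ and $u_1,u_*\in\cH$, set
\[
X=\ell(u_1)+\Lambda(T)+\ell(u_*)^*,\qquad Y=PXP,
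\]
where $P$ is now the projection onto $\bC\Omega\oplus\cH$.
\end{remnotation}

The next computation is well known (see \cite[Lecture 13]{NS2006} for
$X$). We include it because one argument covers both operators.

\begin{lemma}\label{lemma:33}
Let $\nu$ and $\mu$ be the $*$-distributions of $X$ and $Y$. Then
$R_\nu=\eta_\mu=F$, where $F$ is the series with no terms of degree
less than $2$ and with
\begin{equation}\label{eqn:3a}
\cf_{(\e_1,\dots,\e_n)}(F)
=\langle T^{\e_2}\cdots T^{\e_{n-1}}u_{\e_n},u_{\bar\e_1}\rangle,
\qquad n\ge2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $X^\e=\ell(u_\e)+\Lambda(T^\e)+\ell(u_{\bar\e})^*$. For $w$ of
length $n$, expand $\langle X^w\Omega,\Omega\rangle$ into $3^n$ terms,
and in each term let the operators act from right to left. Each
operator inserts a new leftmost tensor factor, modifies the leftmost
factor, or removes it and produces a scalar. Discard the terms in which
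a modification or removal is applied to $\Omega$, or in which some
factor is never removed; they are all zero.

In a remaining term, put two positions of $\{1,\dots,n\}$ in the same
block when their operators handle the same tensor factor. A factor
cannot be reached until all those inserted after it have been removed,
so this partition is non-crossing, and it has no singletons.
Conversely, each $\pi\in NC(n)$ without singletons comes from exactly
one term: insert at the maximum of each block, remove at its minimum,
and modify at its other elements. The scalar produced by a block $V$ is
$\cf_{w|V}(F)$. As $F$ has no linear terms, we get
\[
\langle X^w\Omega,\Omega\rangle=\sum_{\pi\in NC(n)}\cf_{w;\pi}(F).
\]

In the same expansion of $\langle Y^w\Omega,\Omega\rangle$, the
projections $P$ delete the terms in which two tensor factors are
present at some stage, and leave the others unchanged. The deleted
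terms are those in which one block is nested inside another, so the sum
is now over $\Int(n)$. Comparison with (\ref{eqn:2a}) finishes the
proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:31}]
Let $\rho$ and $\rho'$ be the measures representing
$f=\sum\alpha_nz^n$ and $g=\sum\beta_nz^n$. Let $S$ be multiplication
by $\sqrt t$ on $\cK=L^2(\rho)\oplus L^2(\rho')$, and put
$\xi_*=1\oplus0$ and $\xi_1=0\oplus1$. Let $e_1,e_*$ be an orthonormal
basis of $\bC^2$, and define $E$ by $Ee_*=e_1$, $Ee_1=0$. Then
$E^\e e_{\bar\e}=e_\e$ and $E^\e e_\e=0$ for both letters $\e$. Apply
Lemma \ref{lemma:33} to
\[
\cH=\cK\otimes\bC^2,\qquad T=S\otimes E,\qquad u_\e=\xi_\e\otimes e_\e .
\]
The coefficient (\ref{eqn:3a}) becomes
\[
\langle S^{n-2}\xi_{\e_n},\xi_{\bar\e_1}\rangle\cdot
\langle E^{\e_2}\cdots E^{\e_{n-1}}e_{\e_n},e_{\bar\e_1}\rangle .
\]
The second factor is $1$ if $\e_j\ne\e_{j+1}$ for all $j<n$, and is $0$
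otherwise. The first factor is $0$ unless $\e_n\ne\e_1$, because $S$
preserves both summands of $\cK$. Only alternating words survive. The
word $(1,*)^m$ gives
$\langle S^{2m-2}\xi_*,\xi_*\rangle=\int t^{m-1}d\rho=\alpha_m$, and
$(*,1)^m$ likewise gives $\beta_m$. Hence $F=\Delta_{f,g}$.
\end{proof}

When $\rho=\lambda\delta_0$ and $\rho'=\delta_0$ we have $T=0$, and $X$
reduces to a generalized circular element of Shlyakhtenko
\cite{Sh1997}.

\section{The parametrization}

Parts (1) and (2) of the following theorem are Theorem 5.2 and
Remark 6.1 of \cite{BNNS2018}.

\begin{theorem}\label{thm:41}
\emph{(1)} Given $\sigma_1,\sigma_2\in\Pc$, there is exactly one
$\eta$-diagonal distribution $\Phi(\sigma_1,\sigma_2)\in\Dc$ under
which $ZZ^*$ and $Z^*Z$ have the laws $\sigma_1$ and $\sigma_2$. The
map $\Phi$ is a bijection from $\Pc\times\Pc$ onto the set of
$\eta$-diagonal distributions in $\Dc$.

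\emph{(2)} Given $\sigma_1,\sigma_2\in\Pc$, there is exactly one
$\Psi(\sigma_1,\sigma_2)\in\Dc$ such that
\[
R_{\Psi(\sigma_1,\sigma_2)}=\eta_{\Phi(\sigma_1,\sigma_2)}
=\eta_{\sigma_1}(zz^*)+\eta_{\sigma_2}(z^*z).
\]
The map $\Psi$ is a bijection from $\Pc\times\Pc$ onto $\Rid$.
\end{theorem}

One more lemma is needed.

\begin{lemma}\label{lemma:42}
Suppose that $\nu\in\Dc$ and $R_\nu=\Delta_{f,g}$. Then $\nu$ is
$\boxplus$-infinitely divisible if and only if $f,g\in\cS$.
\end{lemma}

\begin{proof}
If $f,g\in\cS$, then Proposition \ref{prop:31}, applied to $f/N$ and
$g/N$, shows that $R_\nu/N$ is the $R$-transform of an element of $\Dc$
for every $N$.

For the converse, write $f=\sum\alpha_nz^n$ and $g=\sum\beta_nz^n$.
Choose $\nu_N\in\Dc$ with $R_{\nu_N}=R_\nu/N$, let $\tau_N$ be the law
of $ZZ^*$ under $\nu_N$, and set $d\rho_N(t)=Nt\,d\tau_N(t)$. By
(\ref{eqn:2a}), for each $n\in\bN$,
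\[
\int t^{n-1}\,d\rho_N=N\nu_N\bigl((ZZ^*)^n\bigr)
=\sum_{\pi\in NC(2n)}N^{1-|\pi|}\,\cf_{(1,*)^n;\pi}(R_\nu)
\ \xrightarrow[N\to\infty]{}\ \alpha_n ,
\]
since only the partition with one block survives in the limit. By
Helly's theorem, a subsequence of $(\rho_N)$ converges vaguely to a
finite positive measure $\rho$ on $[0,\infty)$. The tails
$\int_{(L,\infty)}t^{n-1}d\rho_N\le L^{-1}\int t^n\,d\rho_N$ tend to
$0$ uniformly in $N$ as $L\to\infty$, so
$\int t^{n-1}d\rho=\alpha_n$ for all $n$. Using $Z^*Z$ instead, we
represent the $\beta_n$ in the same way by a measure $\rho'$.

In particular, all coefficients of $R_\nu$ are nonnegative. If $a$ has
$*$-distribution $\nu$, then (\ref{eqn:2a}) gives
$\alpha_n\le\nu((ZZ^*)^n)\le\|a\|^{2n}$, and similarly
$\beta_n\le\|a\|^{2n}$. Therefore $\rho$ and $\rho'$ are supported in
$[0,\|a\|^2]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:41}]
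Fix $\sigma_1,\sigma_2\in\Pc$. Lemma \ref{lemma:25} and Proposition
\ref{prop:31} provide $\mu,\nu\in\Dc$ with
\[
\eta_\mu=R_\nu=\eta_{\sigma_1}(zz^*)+\eta_{\sigma_2}(z^*z).
\]

(1) By Lemma \ref{lemma:24}, the laws of $ZZ^*$ and $Z^*Z$ under $\mu$
have the same $\eta$-series as $\sigma_1$ and $\sigma_2$, so they equal
$\sigma_1$ and $\sigma_2$. By that lemma again, every $\eta$-diagonal
distribution with these two laws has $\eta$-series $\eta_\mu$, and so
equals $\mu$. Thus $\Phi$ is well defined, and taking the laws of
$ZZ^*$ and $Z^*Z$ is its inverse.

(2) The distribution $\nu=\Psi(\sigma_1,\sigma_2)$ is determined by its
$R$-transform, and lies in $\Rid$ by Lemmas \ref{lemma:25} and
\ref{lemma:42}. The map $\Psi$ is injective because $\eta_{\sigma_1}$
and $\eta_{\sigma_2}$ can be read from $R_\nu$. Finally, take any
$\nu'\in\Rid$. Its determining series are in $\cS$ by Lemma
\ref{lemma:42}, so Proposition \ref{prop:31} gives an $\eta$-diagonal
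$\mu'\in\Dc$ with $\eta_{\mu'}=R_{\nu'}$. Then
$\nu'=\Psi(\Phi^{-1}(\mu'))$.
\end{proof}

For completeness we derive the description of $\Psi$ given in
\cite[Theorem 6.4]{BNNS2018}. Here $\bB$ serves only to name the
measure whose $R$-transform is a given $\eta$-series.

\begin{proposition}\label{prop:43}
The laws $\tau_1,\tau_2$ of $ZZ^*$ and $Z^*Z$ under
$\Psi(\sigma_1,\sigma_2)$ satisfy
\[
R_{\tau_1}(z)=R_{\bB(\sigma_1)}\bigl(z(1+M_{\bB(\sigma_2)}(z))\bigr),
\qquad
R_{\tau_2}(z)=R_{\bB(\sigma_2)}\bigl(z(1+M_{\bB(\sigma_1)}(z))\bigr).
\]
\end{proposition}

\begin{proof}
Put $f=\eta_{\sigma_1}$, $g=\eta_{\sigma_2}$, $A=1+M_{\tau_1}$ and
$B=1+M_{\tau_2}$. In the sum over $NC(2n)$ in (\ref{eqn:2a}) for
$w=(1,*)^n$, the block containing $1$ must read $(1,*)^m$ for some $m$.
The gap following each of its letters $1$ reads $(*,1)^k$, and the gap
following each of its letters $*$ (including the last) reads $(1,*)^k$,
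with $k\ge0$ depending on the gap. The gaps are partitioned
independently, so $A=1+f(zAB)$. Symmetrically, $B=1+g(zAB)$.

Make the invertible change of formal variable $y=zA(z)$. As a series in
$y$, $B$ solves $B=1+g(yB)$. This equation determines its coefficients
recursively, so $B=1+M_{\bB(\sigma_2)}(y)$ by (\ref{eqn:2b}). Using
(\ref{eqn:2b}) for $\tau_1$, we get $R_{\tau_1}(y)=A-1=f(yB)$. This is
the first formula, and the second follows by symmetry.
\end{proof}

\section{Convolution roots of a free product of two $R$-diagonals}

We now prove \cite[Theorem 7.8]{BNNS2018}, together with a formula for
the roots.

\begin{theorem}\label{thm:51}
Let $\nu,\nu'\in\Rid$ have determining series $(f_1,g_1)$ and
$(f_2,g_2)$. For $t>0$, let $\nu_t,\nu_t'\in\Dc$ be the $R$-diagonal
distributions with determining series $(tf_1,g_1)$ and $(f_2,tg_2)$.
Then
\[
R_{\nu_t\boxtimes\nu_t'}=t\,R_{\nu\boxtimes\nu'},
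\]
and $\nu\boxtimes\nu'\in\Rid$.
\end{theorem}

\begin{remark}\label{rem:52}
(\emph{Cumulants of products.})
The free cumulants $\kappa_n$ of a noncommutative probability space
give the coefficients of $R$-transforms: the coefficient of
$z^{\e_1}\cdots z^{\e_n}$ for an element $a$ is
$\kappa_n(a^{\e_1},\dots,a^{\e_n})$. Mixed cumulants of free elements
vanish. The formula of Krawczyk and Speicher
(\cite{KS2000}, \cite[Theorem 11.12]{NS2006}) states that
\begin{equation}\label{eqn:5a}
\kappa_n(x_1x_2,\dots,x_{2n-1}x_{2n})
=\sum_{\substack{\pi\in NC(2n)\\ \pi\vee\theta=1_{2n}}}\
\prod_{V\in\pi}\kappa_{|V|}\bigl((x_i)_{i\in V}\bigr),
\end{equation}
where $\theta=\{\{1,2\},\dots,\{2n-1,2n\}\}$ and $1_{2n}$ is the
partition with one block. Every $\pi$ in this sum has the following
property:
\begin{itemize}
\item[$(\dagger)$] if $p<q$, with $p$ odd and $q$ even, and
$\{p,\dots,q\}$ is a union of blocks of $\pi$, then $p=1$ and $q=2n$.
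\end{itemize}
Indeed, otherwise this interval and its complement would form a
non-crossing partition with two blocks lying above both $\pi$ and
$\theta$.
\end{remark}

The next lemma can also be read from the explicit formulas in
\cite[Proposition 3.9]{KS2000}. We need much less than those formulas,
and prove it directly by the same method.

\begin{lemma}\label{lemma:53}
Let $a,b$ be $*$-free $R$-diagonal elements with determining series
$(f_1,g_1)$ and $(f_2,g_2)$. Then $ab$ is $R$-diagonal. The coefficient
of $z^w$ in its $R$-transform is a polynomial, depending only on $w$,
in the coefficients of $f_1,g_1,f_2,g_2$. Every monomial of this
polynomial has total degree one in the coefficients of $f_1$ and $g_2$.
\end{lemma}

\begin{proof}
Fix $w=(\e_1,\dots,\e_n)$. Let $(x_{2j-1},x_{2j})$ be $(a,b)$ if
$\e_j=1$, and $(b^*,a^*)$ if $\e_j=*$, so that the coefficient in
question is (\ref{eqn:5a}). Viewed as symbols, $a$ and $b^*$ occupy
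only odd positions, while $a^*$ and $b$ occupy only even ones. By
freeness and $R$-diagonality, we may restrict (\ref{eqn:5a}) to the
partitions in which every block reads an alternating word in $a,a^*$ or
in $b,b^*$. This set of partitions depends only on $w$. Let $\pi$ be
one of them; its blocks have even size, and parities alternate along
each block.

A block contributes a coefficient of $f_1$ or $g_2$ exactly when it
begins with $a$ or $b^*$, that is, when its minimum $p$ is odd. Its
maximum $q$ is then even, and $\{p,\dots,q\}$ is a union of blocks
since $\pi$ is non-crossing. By $(\dagger)$, $p=1$ and $q=2n$. So the
block containing $1$ is the only block of this kind, which proves the
assertion about degrees.

It remains to see that $w$ must be alternating for such a $\pi$ to
exist. The block containing $1$ ends at $2n$, so $x_{2n}=x_1^*$ as
symbols, and $\e_n\ne\e_1$. For $1\le j<n$, the odd position $2j+1$ is
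not the minimum of its block, so it has a predecessor $r$ there, and
$r$ is even. If $r<2j$, then $\{r+1,\dots,2j\}$ violates $(\dagger)$.
Hence $r=2j$, so $x_{2j}=x_{2j+1}^*$ as symbols, and
$\e_j\ne\e_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:51}]
The distributions $\nu_t$ and $\nu_t'$ exist by Lemma \ref{lemma:42}
and Proposition \ref{prop:31}. By Lemma \ref{lemma:53},
$\nu\boxtimes\nu'$ is $R$-diagonal, and multiplying $f_1$ and $g_2$ by
$t$ multiplies its $R$-transform by $t$. With $t=1/N$ we obtain
$\nu\boxtimes\nu'=(\nu_{1/N}\boxtimes\nu_{1/N}')^{\boxplus N}$ for
every $N\in\bN$.
\end{proof}

\begin{remark}
For $\sigma\in\Pc$ and $t>0$, the Boolean power $\sigma^{\uplus t}$ is
the measure with $\eta$-series $t\eta_\sigma$. It exists in $\Pc$ by
Lemma \ref{lemma:25}, Proposition \ref{prop:31} and Lemma
\ref{lemma:24}. With this notation, the last equality of the proof is
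(\ref{eqn:1c}). A precedent in one variable is the identity of
\cite{BN2008b} expressing $(\sigma\boxtimes\sigma')^{\boxplus t}$ as a
dilation of $\sigma^{\boxplus t}\boxtimes(\sigma')^{\boxplus t}$; see
also \cite{AHS2013} for the closure of free regular measures under
$\boxtimes$. In (\ref{eqn:1c}) only one of the two parameters of each
factor is rescaled, so the factors on the right are in general not
tracial, even when those on the left are.
\end{remark}

\end{document}
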